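\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\newtheorem*{prestheorem}{Theorem \ref{thm:presentation}}
\newtheorem*{genuscor}{Corollary \ref{cor:genusone}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\pt}{\textup{pt}}

\title{Doubles of Gluck twists: Exchanging tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

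\begin{abstract}
We compare the Gluck twists of two 2-spheres that have a common stabilization, and use the comparison to standardize doubles of Gluck twists with no hypothesis on undisking number. The double is standard for every union of two ribbon disks whose equator bounds a one-band disk with infinite cyclic group, or is a connected sum of such knots. It is also standard for every sphere with two minima whose group has finite cyclic commutator subgroup. For an arbitrary sphere with two minima we reduce the problem to the Andrews--Curtis triviality of one explicit presentation, but do not settle it.
\end{abstract}

\maketitle

\section{Introduction}

Removing a neighborhood of a smooth 2-sphere $S\subset S^4$ and gluing it back with a twist produces a homotopy 4-sphere $\Sigma_S$, the \emph{Gluck twist} of $S$ \cite{Glu62}. Nobody knows whether $\Sigma_S$ is always \emph{standard}, that is, diffeomorphic to $S^4$. A weaker question is whether the \emph{double} $\Sigma_S\cs-\Sigma_S=\Sigma_{S\cs-S}$ is standard. When it is, the punctured manifold $\Sigma_S^\circ$ embeds in $S^4$. This may be a real restriction: homotopy spheres whose punctures do not embed in $S^4$ have recently been announced (see \cite{Ver26} for a conditional account).

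Every 2-knot is a union of two ribbon disks \cite{KSS82}, its \emph{hemispheres}, which meet along its \emph{equator}. The main theorem of Gabai, Naylor and Schwartz \cite[Theorem 4.3]{GNS} states that the double is standard if one hemisphere has \emph{undisking number} one, meaning that its diagram becomes trivial after one passage of a band through the unlink. Such a disk has \emph{fusion number} one: it can be built with a single band. They ask what happens for fusion number one and arbitrary undisking number \cite[Question 5.4]{GNS}, and we know of no later work on that question. Our main result places no condition on undisking number, and its first case places none on fusion number.

\begin{maintheorem}
Let $S$ be the union of ribbon disks $D_1$ and $D_2$ with common boundary $K$. The double $\Sigma_{S\cs-S}$ is standard in each of the following cases.
\begin{enumerate}
\item The knot $K$ bounds a $\Z$-layered ribbon disk, which need not be $D_1$ or $D_2$.
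\item The disk $D_1$ has fusion number one, and the commutator subgroup of $\pi_1(S^4-S)$ is finite cyclic (possibly trivial).
\item The disk $D_1$ has fusion number one, and $\pi_1(B^4-D_2)$ is metabelian.
\end{enumerate}
\end{maintheorem}

The \emph{$\Z$-layered} disks of Definition \ref{def:layer} include all fusion number one disks with group $\Z$, and all boundary sums of these. Case (1) is a condition on the equator alone, and it holds for knots that bound no disk of fusion number one (Remark \ref{rem:examples}). Case (2) includes every topologically unknotted sphere with two minima. For the remaining spheres with two minima we prove the following.

\begin{prestheorem}
Let $S$ be the union of ribbon disks $D_1$ and $D_2$, where $D_1$ has fusion number one. Then $\Sigma_{S\cs-S}$ bounds a contractible 5-dimensional 2-handlebody with an explicit presentation. It is standard if that presentation is stably Andrews--Curtis trivial, and in every case $\Sigma_{S\cs-S}\cs(S^2\times S^2)\cong S^2\times S^2$.
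\end{prestheorem}

The next application includes the usual ribbon disks for $6_1$ and $9_{46}$.

\begin{genuscor}
Let $F$ be a genus one Seifert surface for a knot with Alexander polynomial $2s^2-5s+2$, and suppose that both essential curves on $F$ with self-linking zero are unknotted. If one ribbon hemisphere of $S$ is obtained by compressing $F$ along either curve, then $\Sigma_{S\cs-S}$ is standard, whatever the other ribbon hemisphere is.
\end{genuscor}

These results fall short of the statement one would like, that the double is standard for every 2-knot, or at least for every 2-knot with two minima. Nor do they cover every hemisphere of undisking number one, so Theorem \ref{thm:main} does not contain the theorem stated in \cite{GNS}. There is one step in the proof of that theorem which we could not verify, and we explain the difficulty in Remark \ref{rem:gap}. None of our results depends on it.

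Our method starts from Iwase's observation that a Gluck twist is a torus surgery on any stabilization of the sphere \cite{Iwa88}. Naylor and Schwartz \cite[Remark 2.2]{NS22} deduced that two spheres have the same Gluck twist if they come from compressing one torus along the same curve. Theorem \ref{thm:exchange} allows two different curves. The price is that a meridian is replaced by another normal generator of the knot group, and we are led to surgeries on such loops, as studied by Plotnick \cite{Plo83}. The idea of treating the double by Andrews--Curtis moves in dimension five comes from \cite{GNS}, and before that from \cite{AC65,AK85,Gom91}.

\subsection*{Organization}
Section \ref{sec:definitions} introduces layers and tubes, and finds a torus that compresses both to $S\cs-S$ and to a ribbon knot. Section \ref{sec:loops} develops surgery on loops and proves the exchange theorem. The main results are proved in Section \ref{sec:main}. Section \ref{sec:applications} contains applications, the discussion of \cite{GNS}, and questions.

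\section{Gluck twists and ribbon disks}\label{sec:definitions}

\subsection{Gluck twists of 2-knots}

Manifolds and embeddings are smooth and oriented, and $\cong$ between manifolds denotes an orientation-preserving diffeomorphism. We write $E(F)$ for the exterior of a knot or surface $F$, call $\pi_1E(F)$ the \bit{group} of $F$, and write $\mu$ for an oriented meridian.

\begin{definition}
The \bit{Gluck twist} $\Sigma_S$ of a 2-sphere $S\subset S^4$ is obtained by regluing $S^2\times B^2$ to $E(S)$ by the map $(x,\theta)\mapsto(r_\theta x,\theta)$, where $r_\theta$ is rotation through $\theta$ about an axis. If $D$ and $D'$ are slice disks for the same knot, then $\Sigma(D,D')$ denotes the Gluck twist of the sphere $D\cup-D'\subset B^4\cup-B^4$.
\end{definition}

We use the standard identities $\Sigma_{S\cs S'}\cong\Sigma_S\cs\Sigma_{S'}$ and $\Sigma(D',D)\cong-\Sigma(D,D')$. The Gluck twist itself is known to be standard for, among others:
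\begin{itemize}
\item ribbon knots, and knots 0-concordant to the unknot \cite{Glu62,Mel77};
\item twist spun knots \cite{Gor76,Pao78};
\item knots that are unknotted by adding one tube \cite{Iwa88,Mon83}, and hence knots that are unknotted by one finger move and one Whitney move \cite{NS22,Duk26}.
\end{itemize}

We will need one elementary fact about knot groups.

\begin{lemma}\label{lem:metabelian}
Let $G$ be a group whose commutator subgroup $G'$ is abelian, with $G/G'$ generated by $\mu$. Then $\mu g$ is conjugate to $\mu$ for every $g\in G'$.
\end{lemma}

\begin{proof}
The map $h\mapsto\mu^{-1}h\mu h^{-1}$ is an endomorphism of $G'$. Its image is normal in $G$ with abelian quotient, so the map is onto. If $h$ maps to $g$, then $\mu g=h\mu h^{-1}$.
\end{proof}

\subsection{Ribbon disks and layers}

Let $D\subset B^4$ be a ribbon disk with $m$ minima. Its exterior has a handle decomposition with handles of index at most two, which gives a presentation
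\begin{equation}\label{eq:ribbon}
\pi_1E(D)=\langle x_1,\dots,x_m\mid\phi_1,\dots,\phi_{m-1}\rangle
\end{equation}
\cite[\S6.2]{GS99}. The generators are meridians. Each relation has the form $x_i=gx_jg^{-1}$, and the pairs $\{i,j\}$ that occur are the edges of a tree. The group of $\partial D$ maps onto the group of $D$. Consequently the group of $D\cup-D'$ is a quotient of the group of $D'$, for any slice disk $D'$ with the same boundary.

\begin{definition}\label{def:layer}
Let $K'$ be a knot and let $O$ be an unknot bounding a disk $\Delta$ disjoint from $K'$. Let $K$ be the oriented band sum of $K'$ and $O$ along a band $\beta$, which may pass through $\Delta$. The \bit{layer} $C\subset S^3\times I$ is the concordance from $K$ to $K'$ that cuts $\beta$ and then caps $O$ with $\Delta$. It is \bit{inessential} if $\pi_1E(K')\to\pi_1E(C)$ is onto. A ribbon disk is \bit{$\Z$-layered} if it is a sequence of inessential layers ending at the unknot, followed by the standard disk.
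\end{definition}

A disk of fusion number one is a single layer with $K'$ unknotted, followed by the standard disk.

\begin{lemma}\label{lem:layers}
A layer is inessential if the core of $\beta$ is homotopic rel endpoints, in the complement of $K'\cup O$, to an arc missing the interior of $\Delta$. A fusion number one disk with group $\Z$ is $\Z$-layered, and so is a boundary sum of $\Z$-layered disks.
\end{lemma}

\begin{proof}
The group of $C$ is obtained from $\pi_1E(K')*\langle y\rangle$ by imposing $y=g\mu g^{-1}$, where $y$ is a meridian of $O$ and $g$ is read along the band. In the first statement we may take $g\in\pi_1E(K')$, so $y$ is redundant. If $K'$ is unknotted, then $C$ is inessential exactly when its group is $\Z$. Finally, summing $C$ with a product concordance $J\times I$ amalgamates both $\pi_1E(K')$ and $\pi_1E(C)$ with $\pi_1E(J)$ along a meridian, and this preserves surjectivity. So a boundary sum can be layered one summand at a time.
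\end{proof}

If $D$ is a slice disk for $K$, let $D^C$ be the slice disk for $K'$ obtained by attaching $(S^3\times I,C)$ to the boundary of $(B^4,D)$. Suppose that a disk $D_0$ consists of layers $C_1,\dots,C_r$ followed by the standard disk. Then $D^{C_1\cdots C_r}$ is the sphere $D\cup-D_0$ with a trivial ball pair removed. Thus, for any slice disks $D$ and $D'$ for $K$,
\begin{equation}\label{eq:sum}
D^{C_1\cdots C_r}\cup-(D')^{C_1\cdots C_r}=(D\cup-D_0)\cs(D_0\cup-D').
\end{equation}

\subsection{Tubes}

\begin{definition}\label{def:tube}
Let $T\subset S^4$ be a torus. Suppose that an embedded $B^2\times[-1,1]$ meets $T$ exactly in the essential annulus $\partial B^2\times[-1,1]$. We call $d=B^2\times\{0\}$ a \bit{compressing disk}. Replacing the annulus by $B^2\times\{\pm1\}$ gives a sphere $S=T/d$, and $T$ is recovered by adding a tube to $S$ along the arc $\alpha=\{0\}\times[-1,1]$.

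Fix a base point on $\partial E(S)$, with meridian $\mu$. Join the ends of $\alpha\cap E(S)$ to the base point by paths in $\partial E(S)$, chosen so that the resulting loop is null-homologous in $E(S)$. Its class $t\in\pi_1E(S)$ is the \bit{tube class} of $d$.
\end{definition}

Since $\mu$ generates $\pi_1\partial E(S)$, the tube class is well defined up to inversion and conjugation by powers of $\mu$.

\begin{lemma}\label{lem:torus}
Let $C$ be a layer from $K$ to $K'$, and let $D$ and $D'$ be slice disks for $K$. There is a torus $T\subset S^4$ with compressing disks $d$ and $d'$, whose boundaries cross once, such that
\[T/d=D^C\cup-(D')^C\qquad\text{and}\qquad T/d'=D\cup-D'.\]
The tube classes are as follows.
\begin{enumerate}
\item The tube class of $d$ is $w\bar w^{-1}$. Here $w$ is a null-homologous loop in $E(C)$ based on $\partial E(K')$, and $\bar w$ is its mirror image in $E(-C)$.
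\item The tube class of $d'$ is represented by a $0$-framed longitude $\lambda\subset E(K)$ of $O$ that avoids $\beta$, based at a point where it runs alongside $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert $S^3\times[-2,2]$ between the two 4-balls, and set
\[T=D\ \cup\ (\beta\times\{-2\})\ \cup\ \big((K'\cup O)\times[-2,2]\big)\ \cup\ (\beta\times\{2\})\ \cup\ -D',\]
with corners smoothed. The ball $\Delta\times[-1,1]$ meets $T$ in $O\times[-1,1]$. So $d=\Delta\times\{0\}$ is a compressing disk, and $T/d$ is as claimed.

Write $\beta=I_1\times I_2$, attached to $K'\cup O$ along $\partial I_1\times I_2$. The ball $\beta\times[-2,2]$ meets $T$ in the annulus $\partial(I_1\times[-2,2])\times I_2$, with the factors reordered. So the product of the core of $\beta$ with $[-2,2]$ is a compressing disk $d'$. Compressing along it replaces the middle of $T$ by $K\times[-2,2]$. The curve $\partial d'$ meets level $0$ at the two ends of the core of $\beta$, and exactly one of these lies on $O$.

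The tube dual to $d$ follows a vertical segment between the two copies of $\Delta$. Let $w$ travel along the boundary of a neighborhood of $C$ to one end of this segment, follow the segment to level $0$, and return to the base point in $E(K')\times\{0\}$. We choose the first part of the path so that $w$ is null-homologous. The paths in level $0$ cancel in $w\bar w^{-1}$, which proves (1).

The tube dual to $d'$ follows an arc across $\beta$. Closing this arc up alongside the part of $K$ that lies on $O$ gives a longitude of $O$ avoiding $\beta$. Its linking number with $K$ is its framing, which proves (2).
\end{proof}

The interiors of $d$ and $d'$ intersect wherever $\beta$ passes through $\Delta$. We will never need to remove these intersections.

\section{Surgery on loops}\label{sec:loops}

\subsection{Andrews--Curtis moves}

Let $Z$ be a closed connected 4-manifold with a spin structure $\s$. An embedded loop in $Z$ has two framings, and $\s$ extends over the corresponding 5-dimensional 2-handle for exactly one of them.

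\begin{definition}
For $c_1,\dots,c_k\in\pi_1Z$, let $Z(\s;c_1,\dots,c_k)$ be the result of surgery on disjoint loops representing the $c_i$, framed so that $\s$ extends over the trace.
\end{definition}

\begin{lemma}\label{lem:ac}
The manifold $Z(\s;c_1,\dots,c_k)$ is well defined up to diffeomorphism. It is unchanged if we permute the entries, invert or conjugate one of them, or multiply one of them by an element of the normal closure of the others. Appending the entry $1$ takes the connected sum with $S^2\times S^2$.
\end{lemma}

\begin{proof}
Freely homotopic links of loops in a 4-manifold are isotopic. This gives well-definedness and the first three moves. The last move is a sequence of 2-handle slides in the trace. Slides do not change the trace, so $\s$ still extends over it, and the new loop has the prescribed framing. Surgery on a trivial loop adds an $S^2$-bundle over $S^2$, and the bundle is trivial because the result is spin.
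\end{proof}

We write $\sim$ for the equivalence relation on tuples generated by the four moves.

\subsection{Knot manifolds and five-dimensional handlebodies}

For a 2-knot $S$, let $Z_S=E(S)\cup(B^3\times S^1)$ be the result of surgery on $S$. It has the same fundamental group as $E(S)$, and it has two spin structures. Let $\s_0$ be the one that agrees on $E(S)$ with the spin structure of $S^4$, and let $\s_1$ be the other. The two framings of the core circle $\{0\}\times S^1$ differ by the Gluck map, so
\begin{equation}\label{eq:gluck}
Z_S(\s_0;\mu)\cong S^4,\qquad Z_S(\s_1;\mu)\cong\Sigma_S.
\end{equation}
For any slice disk $D$, the manifold $Z_{D\cup-D}$ is the double of $E(D)$. Indeed, the piece $B^3\times S^1=D\times I\times S^1$ joins the two copies of $D\times S^1\subset\partial E(D)$.

A balanced presentation is \bit{stably Andrews--Curtis trivial} if it can be reduced to the empty presentation by applying the above moves to its relators, and by adding or deleting a generator $x$ together with the relator $x$.

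\begin{lemma}\label{lem:ribbon}
Let $D$ be a ribbon disk with presentation \eqref{eq:ribbon}, and let $A=D\cup-D$. Then $\pi_1Z_A=\pi_1E(D)$. For any element $c$ of this group and either spin structure, $Z_A(\s;c)$ bounds a 5-dimensional 2-handlebody with presentation
\[\mathcal P(c)=\langle x_1,\dots,x_m\mid\phi_1,\dots,\phi_{m-1},c\rangle.\]
If $\mathcal P(c)$ is stably Andrews--Curtis trivial, then $Z_A(\s;c)\cong S^4$. In particular $\Sigma(D,D)\cong S^4$.
\end{lemma}

\begin{proof}
We have $Z_A=\partial(E(D)\times I)$. The product is a 5-dimensional 2-handlebody, so it has the same fundamental group as its boundary. Attach one more 2-handle along $c$.

The rest is the argument of \cite{AC65}. Moves on the presentation are realized by handle slides and cancelling pairs. Once the relators are the generators, the 2-handles can be isotoped to cancel the 1-handles, whatever their framings, and this leaves $B^5$. The presentation $\mathcal P(\mu)$ is trivialized by killing the generators one at a time along the tree, so the last statement follows from \eqref{eq:gluck}.
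\end{proof}

\subsection{Exchanging tubes}

\begin{theorem}\label{thm:exchange}
Let $d$ and $d'$ be compressing disks for a torus $T\subset S^4$, whose boundaries have algebraic intersection number $\ell$ on $T$. The disks may intersect arbitrarily. Put $S=T/d$ and $S'=T/d'$, and let $t\in\pi_1E(S)$ be the tube class of $d$. Then for every odd integer $j$,
\[\Sigma_{S'}\cong Z_S(\s_1;\mu t^{j\ell}).\]
\end{theorem}

\begin{proof}
Let $E=E(T)$. Identify $\partial E$ with $T\times S^1$ so that curves in $T\times\{\pt\}$ are null-homologous in $E$. Regard this as a linear 3-torus, with $H_1(\partial E)=H_1(T)\oplus\Z\mu$. For $x\in H_1(T)$, let $M(x)$ be obtained by gluing $T^2\times B^2$ to $E$ linearly so that $\mu+x$ bounds a disk. This depends only on $x$, since a linear map of $T^2\times S^1$ that fixes $\{0\}\times S^1$ extends over $T^2\times B^2$.

The manifold $M(x)$ has $H_1=0$ and Euler characteristic $2$. It is therefore a homology sphere, with a unique spin structure. Set $\epsilon(x)=0$ if this agrees on $E$ with the spin structure of $S^4$, and $\epsilon(x)=1$ otherwise. Neither $M(x)$ nor $\epsilon(x)$ involves a compressing disk.

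Let $\gamma=\partial d$, and complete it to a basis $\gamma,\eta$ of $H_1(T)$. We will show, after inverting $t$ if necessary, that
\begin{equation}\label{eq:claim}
M(k\gamma+l\eta)\cong Z_S\big(\s_{\epsilon(k\gamma+l\eta)};\mu t^{l}\big),\qquad\text{and}\qquad\epsilon(j\gamma)=1\text{ for odd }j.
\end{equation}
This suffices. Applied to $d'$, with $\gamma'=\partial d'$, it gives $\epsilon(j\gamma')=1$ and $M(j\gamma')\cong Z_{S'}(\s_1;\mu)\cong\Sigma_{S'}$. Applied to $d$, it then gives $M(j\gamma')\cong Z_S(\s_1;\mu t^{\pm j\ell})$. The sign is immaterial, because we may replace $j$ by $-j$.

\smallskip
\textbf{Step 1. $M(x)$ is a surgery on a loop in $Z_S$.}
Let $N$ be a regular neighborhood of $T\cup d$, and let $Y\subset E$ be its closed complement. The manifold $N$ is a tubular neighborhood of $T$ with one 2-handle attached. The attaching circle is a push-off of $\gamma$ that is null-homologous in $E$, so we may take it to be the linear circle $\gamma\subset\partial E$. Its framing is the linear one, because the $[-1,1]$ direction of Definition \ref{def:tube} is tangent to $T$ and extends over $d$.

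The manifold $N$ is also a regular neighborhood of $S\cup\alpha$, so it is $S^2\times B^2$ with a 1-handle attached. Surgery on $S$ turns it into $H\cong\natural^2(S^1\times B^3)$, and $Z_S=Y\cup H$.

Now write $M(x)=Y\cup N_x$, where $N_x$ is the new copy of $T^2\times B^2$ with the same 2-handle attached. Consider the linear automorphism of $\partial E$ that fixes $\gamma$ and $\eta$ and sends $\mu$ to $\mu+x$. It extends to a diffeomorphism from the old filling to the new one, and it preserves the framed attaching circle. So it extends to a diffeomorphism $f\colon N\to N_x$.

Surgery on $f(S)\subset M(x)$ therefore gives $Y\cup H_x$, with $H_x\cong\natural^2(S^1\times B^3)$. Every diffeomorphism of the boundary of this handlebody extends over it \cite{LP72}. Hence $Y\cup H_x\cong Z_S$, by a map that is the identity on $Y$. Reversing the surgery, we obtain $M(x)$ from $Z_S$ by surgery on a loop. This loop is freely homotopic to a meridian of $f(S)$, which we may take to be a linear circle of class $\mu+x$ in $\partial E-\gamma$.

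\smallskip
\textbf{Step 2. The homotopy class of the loop.}
Let $x=k\gamma+l\eta$. The complement $\partial E-\gamma$ is the product of a circle in the $\gamma$ direction with a once-punctured torus, whose fundamental group is free on $\mu$ and $\eta$. The circle factor bounds a parallel copy of $d$ in $Y$.

Our loop projects to a simple closed curve of class $\mu+l\eta$ in the punctured torus. Such a curve is unique up to isotopy, and it represents the conjugacy class of $\mu\eta^l$. The loop $\eta$ runs once along the tube and closes up alongside $S$. It is null-homologous in $E(S)$ as well as in $E$, because $H_1(Y)=\Z\mu$ maps isomorphically to the first homology of both. So $\eta$ represents the tube class, and the surgery loop represents $\mu t^l$.

\smallskip
\textbf{Step 3. The framing.}
The spin structure of $M(x)$ extends over the trace of the surgery on $f(S)$, since that trace has only a 3-handle. It induces a spin structure on $Z_S$, which is determined by its restriction to $Y$ and so equals $\s_{\epsilon(x)}$. This proves the first part of \eqref{eq:claim}.

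For the second part, let $\sigma\in H^1(\partial E;\Z/2)$ be the difference between the spin structure induced from $S^4$ and the translation-invariant one. The latter extends over no 2-handle attached to a linear circle with its linear framing. So the former extends over such a handle exactly when $\sigma$ is $1$ on the circle. The handles attached along $\mu$ and along $\gamma$ both lie in $S^4$, so $\sigma(\mu)=\sigma(\gamma)=1$. For odd $j$ we get $\sigma(\mu+j\gamma)=0$. Thus the spin structure of $S^4$ on $E$ does not extend over $M(j\gamma)$, and $\epsilon(j\gamma)=1$.
\end{proof}

Combining this with \eqref{eq:gluck} and Lemma \ref{lem:metabelian} gives the following.

\begin{corollary}\label{cor:exchange}
In Theorem \ref{thm:exchange}, if $\mu t^\ell$ is conjugate to $\mu$, then $\Sigma_S\cong\Sigma_{S'}$. This holds if $t=1$, or if the group of $S$ is metabelian.
\end{corollary}

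\section{Main results}\label{sec:main}

We apply Theorem \ref{thm:exchange} to the torus of Lemma \ref{lem:torus}, once in each direction. The first result does not require $D$ or $D'$ to be ribbon.

\begin{theorem}\label{thm:triangle}
Let $D_0$ be a $\Z$-layered ribbon disk for $K$. For any slice disks $D$ and $D'$ for $K$,
\[\Sigma(D,D')\cong\Sigma(D,D_0)\cs\Sigma(D_0,D').\]
\end{theorem}

\begin{proof}
Consider one inessential layer $C$. The loop $w$ of Lemma \ref{lem:torus} is homotopic in $E(C)$ to a loop in $E(K')$. The mirror homotopy takes $\bar w$ to the same loop, so the tube class $w\bar w^{-1}$ is trivial. By Corollary \ref{cor:exchange},
\[\Sigma\big(D^C,(D')^C\big)\cong\Sigma(D,D').\]
This holds for arbitrary slice disks, so we may apply it to the layers of $D_0$ in turn. The theorem now follows from \eqref{eq:sum}.
\end{proof}

Suppose next that $S=D_2\cup-D_1$, where $D_2$ is ribbon and $D_1$ is a single layer $C$ followed by the standard disk. Take $D=D'=D_2$ in Lemma \ref{lem:torus}. By \eqref{eq:sum}, the two compressions of $T$ are
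\begin{equation}\label{eq:two}
T/d=S\cs-S\qquad\text{and}\qquad T/d'=A:=D_2\cup-D_2.
\end{equation}

\begin{theorem}\label{thm:presentation}
Let $S$ be the union of ribbon disks $D_1$ and $D_2$, where $D_1$ has fusion number one. Present the group of $D_2$ as in \eqref{eq:ribbon}, and let $\lambda$ be the longitude from Lemma \ref{lem:torus}, with $\mu$ the meridian at its base point. For every odd $j$, the double $\Sigma_{S\cs-S}$ bounds a contractible 5-dimensional 2-handlebody with presentation
\[\mathcal P(\mu\lambda^j)=\langle x_1,\dots,x_m\mid\phi_1,\dots,\phi_{m-1},\mu\lambda^j\rangle.\]
It is standard if one of these presentations is stably Andrews--Curtis trivial. In every case, $\Sigma_{S\cs-S}\cs(S^2\times S^2)\cong S^2\times S^2$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:exchange} to \eqref{eq:two}, with the roles of $d$ and $d'$ reversed. It gives
\begin{equation}\label{eq:loop}
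\Sigma_{S\cs-S}\cong Z_A(\s_1;\mu\lambda^j).
\end{equation}
The left side is simply connected, so $\mu\lambda^j$ normally generates $\pi_1Z_A$. The handlebody of Lemma \ref{lem:ribbon} is then simply connected with Euler characteristic one, and hence contractible. That lemma also gives the criterion for standardness.

Both $\mu$ and $\mu\lambda^j$ are normal generators, so
\[(\mu\lambda^j,1)\sim(\mu\lambda^j,\mu)\sim(1,\mu).\]
By Lemma \ref{lem:ac}, $\Sigma_{S\cs-S}\cs(S^2\times S^2)\cong\Sigma_A\cs(S^2\times S^2)$, and $\Sigma_A$ is standard.
\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be the union of ribbon disks $D_1$ and $D_2$ with common boundary $K$. The double $\Sigma_{S\cs-S}$ is standard in each of the following cases.
\begin{enumerate}
\item The knot $K$ bounds a $\Z$-layered ribbon disk, which need not be $D_1$ or $D_2$.
\item The disk $D_1$ has fusion number one, and the commutator subgroup of $\pi_1(S^4-S)$ is finite cyclic (possibly trivial).
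\item The disk $D_1$ has fusion number one, and $\pi_1(B^4-D_2)$ is metabelian.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1), let $D_0$ be the $\Z$-layered disk. Theorem \ref{thm:triangle} and Lemma \ref{lem:ribbon} give
\[\Sigma(D_i,D_0)\cs\Sigma(D_0,D_i)\cong\Sigma(D_i,D_i)\cong S^4\qquad(i=1,2).\]
By Theorem \ref{thm:triangle} again, the double $\Sigma(D_2,D_1)\cs\Sigma(D_1,D_2)$ is the connected sum of these four factors. So it is standard.

In case (3), the longitude $\lambda$ is null-homologous, so $\mu\lambda$ is conjugate to $\mu$ by Lemma \ref{lem:metabelian}. Then \eqref{eq:loop} gives $\Sigma_{S\cs-S}\cong\Sigma_A\cong S^4$.

For case (2), write $\pi$ for the group of $S$, and let $Z=Z_{S\cs-S}$.

\smallskip
\textbf{Step 1. Two loops in $Z$.}
Apply Theorem \ref{thm:exchange} to \eqref{eq:two}, this time with $d$ and $d'$ in their original roles. Together with \eqref{eq:gluck}, it gives
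\[Z(\s_1;\mu w\bar w^{-1})\cong\Sigma_A\cong S^4,\qquad Z(\s_1;\mu)\cong\Sigma_{S\cs-S},\]
where $w$ lies in the commutator subgroup $\pi'$. These two loops are generally not homotopic. We will compare them after introducing a second loop.

\smallskip
\textbf{Step 2. Passing to a free product.}
The manifold $Z$ is the double of $E(D_2^C)$, which has fundamental group $\pi$ and boundary $S^2\times S^1$. Insert a collar $S^2\times S^1\times I$ between the two halves, and let $\hat Z$ be the result of surgery on a fiber $S^2\times\{\pt\}$ of this collar.

The complement of the fiber in the collar is the product of $S^2$ with a pair of pants. By van Kampen's theorem $\pi_1\hat Z=\pi*\bar\pi$, where $\bar\pi$ is the mirror copy of $\pi$. The loop dual to the surgery is the third boundary circle of the pair of pants, and it represents $v=\mu\bar\mu^{-1}$. The spin structure $\s_1$ extends over the trace of the surgery and induces some $\hat\s$ on $\hat Z$. Therefore, with $u=\mu w\bar w^{-1}$,
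\[S^4\cong\hat Z(\hat\s;v,u),\qquad\Sigma_{S\cs-S}\cong\hat Z(\hat\s;v,\mu).\]
It remains to show that $(v,u)\sim(v,\mu)$ in $\pi*\bar\pi$.

\smallskip
\textbf{Step 3. The action of the meridian.}
Write $\pi'\cong\Z/n$, with $\mu$ acting as multiplication by $k$. For any 2-knot, the $\Z$-torsion subgroup of $\pi'/\pi''$ carries a nonsingular $\Q/\Z$-valued pairing preserved by $\mu$ \cite{Far77,Lev77}. Hence $k^2=1$ in $\Z/n$. By the proof of Lemma \ref{lem:metabelian}, $k-1$ is a unit. It follows that $k=-1$ and that $n$ is odd.

\smallskip
\textbf{Step 4. The moves.}
Modulo $u$ we have $\mu w=\bar w$, and so $(\mu w)^n=1$. Since $n$ is odd, conjugation by $(\mu w)^n$ inverts $\pi'$. Thus every element of $\pi'$ equals its inverse modulo $u$. Again because $n$ is odd, all of $\pi'$ lies in the normal closure of $u$.

In particular, modulo $u$ we have $w=1$ and $\mu=\bar w$, so $v=\bar w\bar\mu^{-1}$. The inverse of this element is conjugate to $\bar\mu$ by Lemma \ref{lem:metabelian}. Hence $(v,u)\sim(\bar\mu,u)$.

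The normal closure of $\bar\mu$ contains $\bar\pi$, so modulo $\bar\mu$ we have $u=\mu w$. This is conjugate to $\mu$, again by Lemma \ref{lem:metabelian}. Altogether,
\[(v,u)\sim(\bar\mu,u)\sim(\bar\mu,\mu)\sim(v,\mu).\qedhere\]
\end{proof}

\section{Applications and questions}\label{sec:applications}

A sphere with two minima has a hemisphere of fusion number one, by the normal form of \cite{KSS82}. So case (2) of Theorem \ref{thm:main} applies to every topologically unknotted sphere with two minima. The theorem also has the following consequence for the Schoenflies problem.

\begin{corollary}
In each case of Theorem \ref{thm:main}, the homotopy ball $\Sigma_S^\circ$ embeds smoothly in $S^4$, and $\Sigma_S^\circ\times I\cong B^5$.
\end{corollary}

\begin{proof}
The contractible manifold $\Sigma_S^\circ\times I$ has boundary $\Sigma_{S\cs-S}\cong S^4$, which contains $\Sigma_S^\circ$. A compact contractible 5-manifold with boundary $S^4$ is a ball \cite[\S9]{Mil65}.
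\end{proof}

\begin{remark}\label{rem:examples}
Join the components of a 2-component unlink by a nontrivial band that is homotopic to the trivial band. The resulting knot is nontrivial \cite{Sch85}. It bounds a $\Z$-layered disk by Lemma \ref{lem:layers}, and its Alexander polynomial is one.

Let $K$ be a connected sum of two or more such knots. Case (1) applies to every pair of ribbon disks for $K$. On the other hand, a composite knot of fusion number one has a 2-bridge summand \cite{BE90}, and nontrivial 2-bridge knots have nontrivial Alexander polynomial. So no ribbon disk for $K$ has fusion number one, and therefore none has undisking number one.
\end{remark}

Now let $F$ be a genus one Seifert surface for a knot $K$ with Alexander polynomial $2s^2-5s+2$. Up to isotopy, $F$ carries exactly two essential simple closed curves $\gamma_1,\gamma_2$ with self-linking zero. If $\gamma_i$ is unknotted, then pushing $F$ into $B^4$ and compressing along $\gamma_i$ gives a ribbon disk $D_{\gamma_i}$ with one band. Both curves are unknotted for the standard surfaces of $6_1$ and $9_{46}$.

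\begin{corollary}\label{cor:genusone}
Suppose that $\gamma_1$ and $\gamma_2$ are both unknotted. For any ribbon disk $D$ for $K$, the spheres $S_i=D\cup-D_{\gamma_i}$ have diffeomorphic Gluck twists, and the doubles of these Gluck twists are standard.
\end{corollary}

\begin{proof}
The Seifert matrix is invertible over $\Q$, so the positive push-off identifies $H_1(F;\Q)$ with the rational Alexander module of $K$. The kernel of the map from this module to that of any slice disk is self-annihilating for the Blanchfield form \cite[Theorem 4.4]{COT03}, and so it is a line. For $D_{\gamma_i}$ this line is spanned by $\gamma_i$.

Next we find the group of $D_{\gamma_i}$. The surface $F$ is an unknotted, untwisted annulus around $\gamma_i$ with one band attached. The boundary of the annulus is an unlink, with meridians $y_0$ and $y_1$. The band runs in the complement of the annulus, whose fundamental group is generated by $x=y_0^{-1}y_1$ for suitable base paths. So the band relation is $y_1=x^py_0x^{-p}$ for some $p$, or equivalently $y_0x^{p+1}y_0^{-1}=x^p$. The rational Alexander module of this group is a nonzero quotient of that of $K$, which forces $p=1$ or $p=-2$. In both cases the group is $\Z[\tfrac12]\rtimes\Z$.

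The group of $S_i$ is a quotient of this one. So it is metabelian, and its commutator subgroup is either $\Z[\tfrac12]$ or finite cyclic. The spheres $S_1$ and $S_2$ are two compressions of the torus $D\cup-F$, so $\Sigma_{S_1}\cong\Sigma_{S_2}$ by Corollary \ref{cor:exchange}.

Finally, the line determined by $D$ differs from $\Q\gamma_i$ for at least one $i$. For that $i$ the rational Alexander module of $S_i$ vanishes, so the commutator subgroup is finite cyclic. Case (2) of Theorem \ref{thm:main} now applies to $S_i$.
\end{proof}

The presentations in Theorem \ref{thm:presentation} can be hard to trivialize.

\begin{example}\label{ex:ak}
Let $J$ be the trefoil, with group $\langle x,y\mid xyx=yxy\rangle$, and let $S$ be its $n$-twist spin. Both hemispheres are copies of the product disk for $J\cs-J$, which has one band. They are glued by $n$ meridional twists along the swallow-follow torus.

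The circle $O$ is the double of an underbridge of $J$. So $\lambda=g_Lg_R^{-1}$, where $g_L$ and $g_R$ are the copies, in the two summands, of the word $g$ read along the underbridge. Up to powers of $x$ on either side, $g=y^{\pm1}$. The inclusion into the exterior of the other hemisphere sends $g_L$ to $g$ and $g_R$ to $x^ngx^{-n}$, for a suitable sign convention on the twisting.

Thus $\mu=x$ and $\lambda=z^nx^{-n}$, where $z=gxg^{-1}$. The elements $x$ and $z$ again generate the group and satisfy the braid relation. Taking $j=-1$ in Theorem \ref{thm:presentation} gives the Akbulut--Kirby presentation
\[\langle x,z\mid xzx=zxz,\ x^{n+1}=z^n\rangle.\]
Its stable Andrews--Curtis triviality is open for $n\geq3$ (see \cite{FM26}), although the corresponding 4-manifold is known to be standard \cite{Gom91}.
\end{example}

\begin{remark}\label{rem:gap}
We now describe the step of \cite{GNS} that we could not verify, referring to the arXiv version. In Step 2 of the proof of their Theorem 4.3, the Gluck handle, with relator $x_1$, is slid over a fusion handle with relator $x_i\omega x_j^{-1}\omega^{-1}$. The new presentation is said to remain Andrews--Curtis trivial because $x_1x_i$ is a consequence of the fission relations. But those relations show only that $x_i$ is \emph{conjugate} to $x_1^{\pm1}$.

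Example \ref{ex:ak} suggests that the difference matters. The hemispheres there have undisking number one. The band passes once through $\Delta$, so $\lambda$ is a loop around the band, and $\mu\lambda^{\pm1}$ is the result of sliding a meridian of $O$ over the fusion handle. As we read it, this is the slide made in Step 2, and the argument given there would make the result conjugate to a meridian or its inverse. However, under the representation
\[x\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad z\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},\]
the elements $\mu\lambda^{\mp1}$ have trace $2+n(n\pm1)$, while meridians have trace $2$.

We know of no counterexample to the statement of their theorem. Theorem \ref{thm:presentation} shows that it would follow from the stable Andrews--Curtis conjecture, and Theorem \ref{thm:main} and Corollary \ref{cor:genusone} prove some cases of it outright.
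\end{remark}

The proof of case (2) uses torsion in the knot group in an essential way. Without torsion it leaves a purely algebraic problem. Steps 1 and 2 hold for every sphere with two minima, so a positive answer for a given group would standardize the corresponding doubles.

\begin{question}
Let $S$ have two minima, with group $\pi$ and with $w\in\pi'$ as in Lemma \ref{lem:torus}. When is $(\mu\bar\mu^{-1},\mu w\bar w^{-1})\sim(\mu,\bar\mu)$ in $\pi*\bar\pi$? Is this true for $\pi=\Z[\tfrac12]\rtimes\Z$?
\end{question}

Theorem \ref{thm:exchange} handles one tube at a time, which is why case (1) asks for layers.

\begin{question}
Does Theorem \ref{thm:triangle} hold for every ribbon disk $D_0$ with group $\Z$? Is the double of the Gluck twist standard for every topologically unknotted sphere?
\end{question}

\end{document}
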